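\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator{\cnx}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mez}{\frac12}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{An elementary approach to well-posedness of the Muskat problem}
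\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen and Pausader proved that the Muskat problem is locally well posed for large data in $H^s(\R^d)$ whenever $s>1+\frac d2$. Their theorem covers one or two fluids, arbitrary viscosities, and rigid boundaries that are absent or merely Lipschitz. We give a short proof of the full theorem which uses neither paradifferential operators nor layer potentials. It rests on one G{\aa}rding inequality for the linearized Darcy law, obtained by testing against explicit harmonic functions. This inequality yields both the a priori estimate and the contraction estimate, for one and two fluids at once. The time of existence does not depend on the slope of the rigid boundaries.
\end{abstract}

\keywords{Muskat problem, Hele-Shaw flow, free boundary problems, G{\aa}rding inequality}
\maketitle

\section{Introduction}

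\subsection{The Muskat problem}
Two fluids with densities $\rho^\pm$ and viscosities $\mu^\pm$ fill a porous medium. They are separated by the graph $\Sigma_t=\{y=\eta(t,x)\}$, $x\in\R^d$, and occupy the regions
\[
\Omega^-_t=\{\underline b^-(x)<y<\eta(t,x)\},\qquad \Omega^+_t=\{\eta(t,x)<y<\underline b^+(x)\}.
\]
Each rigid boundary $\Gamma^\pm=\{y=\underline b^\pm(x)\}$ is either a Lipschitz graph, possibly unbounded, or empty. In the second case we put $\underline b^\pm=\pm\infty$. With gravity equal to $1$, the velocities $u^\pm$ and pressures $p^\pm$ satisfy
\begin{equation}\label{muskat}
\begin{cases}
\mu^\pm u^\pm+\na(p^\pm+\rho^\pm y)=0,\quad \cnx u^\pm=0&\text{in }\Omega_t^\pm,\\
p^+=p^-,\quad \p_t\eta=\sqrt{1+|\na\eta|^2}\,u^\pm\cdot n&\text{on }\Sigma_t,\\
u^\pm\cdot\nu^\pm=0&\text{on }\Gamma^\pm.
\end{cases}
\end{equation}
Here $n$ is the upward unit normal to $\Sigma_t$ and $\nu^\pm$ is normal to $\Gamma^\pm$. The condition at infinity is $u^\pm\in L^2(\Omega_t^\pm)$. This is the two-phase problem. In the one-phase problem there is no upper fluid: $\mu^+=\rho^+=0$, $p^+=0$ and $\Gamma^+=\emptyset$.

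\subsection{Presentation of the main results}
Our purpose is to give a simpler proof of the following result. The precise statements are Theorems \ref{theo:1} and \ref{theo:2}.

\begin{theo}[Nguyen--Pausader \cite{NP}, informal version]\label{theo:informal}
Let $d\ge1$ and $s>1+\frac d2$, and consider initial interfaces in $H^s(\R^d)$ at a positive distance from $\Gamma^\pm$. The one-phase problem is locally well posed for all such data. When $\rho^->\rho^+$, so is the two-phase problem for those data that satisfy the Rayleigh--Taylor condition.
\end{theo}

The proof in \cite{NP} works on the interface, where the equation is nonlocal. It starts from the elliptic regularity and paralinearization theorems of \cite{ABZ} and the trace theory of \cite{LT}. It then establishes a tame paralinearization of the Dirichlet--Neumann operator, and a second paralinearization for the difference of two such operators. For two fluids, a further argument gives the regularity of the traces of the potentials.

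We work instead inside the fluid, where the equation is local, and need none of these results. The only nonlocal operators in our estimates are Fourier multipliers. We take for granted only textbook material: the Lax--Milgram theorem, difference quotients, the maximum principle for harmonic functions, and the facts on Sobolev spaces listed in Appendix \ref{app:sobolev}.

\subsection{Prior results}
Local well-posedness for large data in Sobolev spaces of high order was proved in \cite{Amb,CG,CCG}, among other works. For $d=1$, Cheng, Granero-Belinch\'on and Shkoller \cite{CGS} reached $H^2$ for one fluid by energy estimates in a flattened domain. For $d=1$, equal viscosities and no rigid boundaries, Matioc \cite{Mat} reached $H^{\frac32+\eps}$, and Alazard and Lazar \cite{AL} gave a direct proof at that regularity.

Several special cases of Theorem \ref{theo:informal} have other proofs. Alazard, Meunier and Smets \cite{AMS} treat one periodic fluid of infinite depth. They combine exact equations for the velocity on the surface with the paradifferential results of \cite{ABZ}. Matioc and Prokert \cite{MP} treat two fluids without rigid boundaries for $d\ge2$, using layer potentials, singular integrals and abstract parabolic theory. They also obtain a semiflow in $H^s$ and $C^\infty$ smoothing, which we do not discuss. For $d=1$, that method covers subcritical $L^p$-Sobolev spaces \cite{AM} and critical Besov spaces \cite{AMW}.

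The ingredients of our proof have the following origins. The variational formulation is the one in \cite{NP}, and the regularizing change of variables is a variant of those in \cite{Lan,ABZ}. Formula \eqref{lin} is the interior form of Lannes' shape derivative formula \cite{Lan}, which reflects Alinhac's good unknown \cite{Ali}. Prokert \cite{Pro} reduced moving boundary problems to their linearizations by using invariances, and then constructed solutions by Galerkin approximation. Freezing coefficients in a quadratic form goes back to G{\aa}rding \cite{Gar}, and the linearized Muskat operator is localized in \cite{EMW,MP} to prove that it generates an analytic semigroup. The use of Hopf's lemma for the Rayleigh--Taylor sign follows Wu \cite{Wu}, and the test function that handles a Lipschitz bottom comes from \cite{NP}. Our contribution is to carry out the linear estimate directly on Darcy's law, where it closes at every subcritical regularity.

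\subsection{Organization of the paper}
Section \ref{sec:main} contains the reformulation and the precise statements. All estimates on the nonlinearity are proved in Section \ref{sec:N}, and the theorems are deduced in Section \ref{sec:proof}. Two short appendices contain classical inequalities and Hopf's lemma.

\section{Reformulation and main results}\label{sec:main}

\subsection{Reformulation}
Let $\Omega$ be the whole fluid region and let $\mu=\mu^\pm$ in $\Omega^\pm$. Gradients are always taken in each phase separately. We write $\jump f=f^--f^+$ for the jump across $\Sigma$, and
\[
\gamma=\jump\rho>0.
\]
One convention lets us treat both problems together: \emph{in the one-phase problem, potentials and test functions are zero above $\Sigma$, and all integrals and equations there are omitted.}

A function $\varphi$ has finite energy if $\varphi^\pm\in H^1_{loc}(\Omega^\pm)$ and $\na\varphi\in L^2(\Omega)$. Let $\cH$ be the space of finite energy functions with $\jump\varphi=0$, taken modulo constants when there are two fluids. By Poincar\'e's inequality on bounded subdomains, $\cH$ is a Hilbert space for the norm $\|\na\varphi\|_{L^2}$. At a fixed time, the weak form of \eqref{muskat} says that $q=p+\rho y$ has finite energy and
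\begin{equation}\label{var}
\jump q=\gamma\eta,\qquad \int_\Omega\mu^{-1}\na q\cdot\na\varphi=0\quad\forall\varphi\in\cH.
\end{equation}
This determines $\na q$; see Section \ref{sec:def}. The flux $\cN(\eta)=\frac1{\mu^\pm}(\p_yq^\pm-\na\eta\cdot\na_xq^\pm)|_\Sigma$ is defined weakly by
\begin{equation}\label{defN}
\langle\cN(\eta),\psi\rangle=\mp\frac1{\mu^\pm}\int_{\Omega^\pm}\na q\cdot\na\Psi,\qquad\psi\in H^\mez(\R^d),
\end{equation}
where $\Psi$ is any finite energy extension of $\psi$. By \eqref{var}, the result depends neither on $\Psi$ nor on the phase. The Muskat problem is the equation
\begin{equation}\label{eq}
\p_t\eta+\cN(\eta)=0.
\end{equation}

This is the equation solved in \cite{NP}, with the same variational meaning. Indeed, let $G^\pm(\eta)$ be the Dirichlet--Neumann operators of that paper and $f^\pm=q^\pm|_\Sigma$. Then $f^--f^+=\gamma\eta$ and $\cN(\eta)=\frac1{\mu^\pm}G^\pm(\eta)f^\pm$. For one fluid, $\cN(\eta)=\kappa G^-(\eta)\eta$ with $\kappa=\rho^-/\mu^-$.

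\subsection{Main results}
Since $p=q-\rho y$, the Rayleigh--Taylor coefficient $(\na p^+-\na p^-)\cdot n$ equals
\begin{equation}\label{RT}
\RT(\eta)=\frac{\gamma-\jump\mu\,\cN(\eta)}{\sqrt{1+|\na\eta|^2}}.
\end{equation}
Set
\[
Z^s(T)=L^\infty([0,T];H^s(\R^d))\cap L^2([0,T];H^{s+\mez}(\R^d)).
\]
Solutions are always understood to stay at a positive distance from $\Gamma^\pm$.

\begin{theo}[One fluid]\label{theo:1}
Let $d\ge1$, $s>1+\frac d2$ and $\mu^-,\rho^->0$. Let $\Gamma^-$ be empty or a Lipschitz graph. Suppose that $\eta_0\in H^s(\R^d)$ and $\dist(\eta_0,\Gamma^-)\ge2h>0$. There is $T>0$, determined by $(d,s,\kappa,h)$ and $\|\eta_0\|_{H^s}$, such that \eqref{eq} has exactly one solution $\eta\in Z^s(T)$ with $\eta(0)=\eta_0$. On $[0,T]$ we have $\dist(\eta(t),\Gamma^-)\ge h$, and $\|\eta(t)\|_{L^2}$ is nonincreasing.
\end{theo}

\begin{theo}[Two fluids]\label{theo:2}
Let $d\ge1$, $s>1+\frac d2$, $\mu^\pm>0$ and $\rho^->\rho^+>0$. Let each of $\Gamma^\pm$ be empty or a Lipschitz graph. Suppose that $\eta_0\in H^s(\R^d)$ and
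\[
\dist(\eta_0,\Gamma^\pm)\ge2h>0,\qquad\inf_{\R^d}\RT(\eta_0)>2\ma>0.
\]
There is $T>0$, determined by $(d,s,\mu^\pm,\gamma,h,\ma)$ and $\|\eta_0\|_{H^s}$, such that \eqref{eq} has exactly one solution $\eta\in Z^s(T)$ with $\eta(0)=\eta_0$. It satisfies
\[
\inf_{[0,T]}\dist(\eta(t),\Gamma^\pm)\ge h,\qquad\inf_{[0,T]\times\R^d}\RT(\eta)>\ma,
\]
and $\|\eta(t)\|_{L^2}$ is nonincreasing.
\end{theo}

\begin{rema}
As in \cite{NP}, uniqueness holds in the larger class $L^\infty([0,T];H^s)$, and on bounded sets of data as above the solution map is Lipschitz from the $H^{s-1}$ norm to the $Z^{s-1}(T)$ norm; see \eqref{stab}. The proof also gives $\eta\in C([0,T];H^s)$. No constant depends on $\|\na\underline b^\pm\|_{L^\infty}$.
\end{rema}

\subsection{Strategy of proof}
After flattening the interface, we differentiate Darcy's law with respect to a parameter. If $\zeta$ and $j$ are the resulting derivatives of $\eta$ and $\cN(\eta)$, we show that
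\begin{equation}\label{idea}
(j,\zeta)_{H^{s-1}}\ge c\|\zeta\|^2_{H^{s-\mez}}-\text{lower order terms}.
\end{equation}
When the parameter is $x_k$, this is the $H^s$ a priori estimate. When it runs along the segment between two interfaces, it is the $H^{s-1}$ contraction estimate.

The index $s-1$ is what makes \eqref{idea} easy. The coefficients of the linearized system are bounded in $H^{s-1}$ on each horizontal plane, and $H^{s-1}$ is an algebra of H\"older continuous functions. An elementary commutator bound therefore reduces \eqref{idea} to an $L^2$ estimate, in which the coefficients can be frozen. What remains is the stability computation of Saffman and Taylor \cite{ST} for a planar interface.

\section{The operator $\cN$: continuity, linearization and contraction estimates}\label{sec:N}

Put $m=s-1$ and $\Lambda=\jb{D_x}$, and fix $\delta\in(0,\mez]$ with $m-\delta>\frac d2$. Thus $H^{m-\delta}\subset L^\infty$ is an algebra and $H^m\subset C^\delta$. Given $K,h>0$, let
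\[
\cO=\big\{\eta\in H^s:\ \|\eta\|_{H^s}<K,\ \ \inf(\eta-\underline b^-)>h,\ \ \inf(\underline b^+-\eta)>h\big\}.
\]
This set is open and convex, and $\cO\cap H^\infty$ is dense in it. The constants $C,c>0$ depend only on $(d,s,\mu^\pm,\gamma,K,h)$, and also on $\ma$ in statements that assume $\RT\ge\ma$. We abbreviate $L^p_zH^\sigma_x$ to $L^pH^\sigma$.

\subsection{Definition and continuity}\label{sec:def}
Let $E\zeta(\cdot,z)=e^{-\tau^2z^2\Lambda^2}\zeta$ for $z\in\R$, and $E^-\zeta=\mathbf 1_{\{z<0\}}E\zeta$. Since $|\p_zE\eta|\le C(d,s)\tau\|\eta\|_{H^s}$, we can fix $\tau>0$ so that $|\p_zE\eta|\le\mez$ for all $\eta\in\cO$. Plancherel's theorem gives, for $\sigma\in\R$ and $k=0,1,2$,
\begin{equation}\label{ext}
\|\p_z^kE\zeta\|_{L^\infty H^{\sigma-k}}+\|\p_z^kE\zeta\|_{L^2H^{\sigma+\mez-k}}\le C\|\zeta\|_{H^\sigma}.
\end{equation}

For $\eta\in\cO$ set $\varrho=z+E\eta$. Then $\mez\le\p_z\varrho\le\frac32$ and $\na\varrho|_{z=0}=(\na\eta,1)$. The map $(x,z)\mapsto(x,\varrho(x,z))$ is a bi-Lipschitz diffeomorphism of $\R^{d+1}$ which sends $\{z=0\}$ to $\Sigma$. The preimage $\wt\Omega$ of $\Omega$ contains the strip $S_{2h/3}$, where
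\[
S_\ell=\R^d\times(-\ell,\ell)\ \text{ for two fluids},\qquad S_\ell=\R^d\times(-\ell,0)\ \text{ for one fluid}.
\]
Let $v(x,z)=q(x,\varrho(x,z))$, and define the field $J$, with components $(J_x,J_z)\in\R^d\times\R$, by
\begin{equation}\label{darcy}
\mu J=A\na v,\qquad A=A(\na\varrho)=\begin{pmatrix}\p_z\varrho\,I_d&-\na_x\varrho\\-\na_x\varrho^T&\dfrac{1+|\na_x\varrho|^2}{\p_z\varrho}\end{pmatrix}.
\end{equation}
We have $c\le A\le C$ as quadratic forms. By \eqref{ext} and \eqref{moser},
\begin{equation}\label{boundA}
\|A-I\|_{L^\infty H^m}+\|A-I\|_{L^2H^{m+\mez}}\le C.
\end{equation}
We keep the name $\cH$ in the new variables. Then \eqref{var} and \eqref{defN} become
\begin{equation}\label{flat}
v-\gamma E^-\eta\in\cH,\qquad\int_{\wt\Omega}J\cdot\na\varphi=0\quad\forall\varphi\in\cH,\qquad
\langle\cN(\eta),\psi\rangle=\int_{\wt\Omega}J\cdot\na E^-\psi.
\end{equation}
In particular $\cnx J=0$ in $S_{2h/3}$, also across $z=0$ when there are two fluids, and $\cN(\eta)=J_z|_{z=0}$.

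\begin{lemm}\label{lemm:var}
For $\eta\in\cO$, problem \eqref{flat} has a unique solution (up to a constant for two fluids), and
\begin{equation}\label{energy}
\|\na v\|_{L^2(\wt\Omega)}\le C\|\eta\|_{H^\mez},\qquad\langle\cN(\eta),\eta\rangle\ge0.
\end{equation}
The map $\cN:\cO\to H^{-\mez}$ is of class $C^1$.
\end{lemm}

\begin{proof}
Existence, uniqueness and the first bound follow from the Lax--Milgram theorem and \eqref{ext}. The choice $\varphi=v-\gamma E^-\eta$ gives $\gamma\langle\cN(\eta),\eta\rangle=\int J\cdot\na v\ge0$.

Fix $\chi\in C_c^\infty(-\frac h4,\frac h4)$ with $\chi(0)=1$. For $\zeta$ small in $H^s$, we may flatten the interface $\eta+\zeta$ by means of
\begin{equation}\label{chart}
\varrho+\chi(z)E\zeta.
\end{equation}
This function equals $\varrho$ for $|z|\ge\frac h4$, so $\wt\Omega$ and $\cH$ do not depend on $\zeta$. The corresponding matrix $A\in L^\infty$ depends smoothly on $\zeta\in H^s$. Inversion of bounded operators is smooth, so $\na v$ and $J$ depend smoothly on $\zeta$ in $L^2(\wt\Omega)$. The last formula in \eqref{flat} shows that the same holds for $\cN(\eta+\zeta)$ in $H^{-\mez}$.
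\end{proof}

The remaining elliptic estimates take place in a strip $S_\ell$ with $\ell=\frac h2$ or $\ell=\frac h4$, away from the rigid boundaries. With all norms taken over $S_\ell$, set
\[
\omega=\omega_0^s,\qquad\omega_0=1-|z|/\ell,\qquad|f|_\sigma=\|\omega f\|_{L^2H^\sigma}+\|f\|_{L^2}.
\]
For $m\le\sigma\le s$ and any $\alpha>0$,
\begin{align}
\|\omega'f\|_{L^2H^{\sigma-1}}+|f|_{\sigma-\delta}&\le\alpha|f|_\sigma+C_\alpha\|f\|_{L^2},\label{interp}\\
\|\omega f\|_{L^\infty H^{\sigma-\mez}}&\le C\big(|f|_\sigma+\|\omega\p_zf\|_{L^2H^{\sigma-1}}\big).\label{trace}
\end{align}
Indeed, \eqref{interp} follows from $\jb\xi^{\sigma-\delta}\le\alpha\jb\xi^\sigma+C_\alpha$ and $\omega_0^{s-1}\jb\xi^{\sigma-1}\le\alpha\,\omega_0^s\jb\xi^\sigma+\alpha^{1-s}$. The latter is checked by comparing $\omega_0\jb\xi$ with $1/\alpha$. For \eqref{trace}, integrate the inequality
\[
\Big|\frac d{dz}\|\omega f\|^2_{H^{\sigma-\mez}}\Big|\le2\|\omega f\|_{H^\sigma}\|\p_z(\omega f)\|_{H^{\sigma-1}}
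\]
in each phase, starting from $z=\pm\ell$, and use \eqref{interp}.

Potentials need not be square integrable, so we differentiate with $\Lambda^\sigma-1$ in place of $\Lambda^\sigma$. The two operators have the same commutators. Since $\jb\xi^\sigma-1\le C|\xi|\jb\xi^{\sigma-1}$, we have
\begin{equation}\label{lowfreq}
\|(\Lambda^\sigma-1)f\|_{L^2(\R^d)}\le C\|\na_xf\|_{H^{\sigma-1}}.
\end{equation}
The next lemma is Caccioppoli's inequality.

\begin{lemm}\label{lemm:cacc}
Let $\eta\in\cO\cap H^\infty$ and $\zeta\in H^\infty$. Suppose that, on some strip wider than $S_\ell$,
\[
\mu W=A\na w+F,\qquad\cnx W=0,\qquad\jump w=\gamma\zeta,
\]
with $\na w\in L^2$ and $F\in L^2H^k$ for all $k$. Then $\na w,W\in L^2H^k$ on $S_\ell$ for all $k$, and for $m\le\sigma\le s$,
\[
|(\na w,W)|_\sigma\le C\big(\|\zeta\|_{H^{\sigma+\mez}}+|F|_\sigma+\|\omega[\Lambda^\sigma,A]\na w\|_{L^2}+\|\na w\|_{L^2}\big).
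\]
\end{lemm}

\begin{proof}
The function $w-\gamma E^-\zeta$ has no jump, and all $x$-derivatives of $\mu^{-1}A$ are bounded. The first assertion is therefore the usual tangential regularity given by difference quotients in $x$. We use it only to know that the norms below are finite.

Let $P=\Lambda^\sigma-1$ and $u=P(w-\gamma E^-\zeta)$. Then $\omega^2u\in H^1_0(S_\ell)$ and
\[
\mu PW=A\na u+R,\qquad R=\gamma A\na PE^-\zeta+[\Lambda^\sigma,A]\na w+PF.
\]
From $\int PW\cdot\na(\omega^2u)=0$, ellipticity and the Cauchy--Schwarz inequality, we get
\[
\|\omega\na u\|_{L^2}+\|\omega PW\|_{L^2}\le C\big(\|\omega R\|_{L^2}+\|\omega'u\|_{L^2}\big).
\]
By \eqref{lowfreq} and \eqref{ext}, $\|\omega'u\|_{L^2}\le C\|\omega'\na w\|_{L^2H^{\sigma-1}}+C\|\zeta\|_{H^\sigma}$, and the first term is absorbed by \eqref{interp}. The other terms containing $E^-\zeta$ are bounded by \eqref{ext}.
\end{proof}

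\begin{prop}\label{prop:reg}
Let $\eta\in\cO\cap H^\infty$. On $S_{h/4}$ we have
\begin{equation}\label{reg}
\|\na v\|_{L^2H^{m+\mez}}+\|\na v\|_{L^\infty H^m}+\|\cN(\eta)\|_{H^m}\le C\|\eta\|_{H^s}.
\end{equation}
In each phase of $S_{h/4}$, up to $z=0$, the $C^\delta_{x,z}$ norms of $\na\varrho$ and $\na v$ are at most $C$.
\end{prop}

\begin{proof}
Take $\ell=\frac h2$, and set $X_\sigma=|(\na v,J)|_\sigma$ and $U=(\na_xv,J_z)$. Then
\begin{equation}\label{U}
\p_zU=(\na_x\p_zv,-\cnx_xJ_x),\qquad\p_zv=\frac{\p_z\varrho}{1+|\na_x\varrho|^2}\big(\mu J_z+\na_x\varrho\cdot\na_xv\big).
\end{equation}
For $\sigma\in\{m-\delta,m\}$ the space $H^\sigma$ is an algebra, so \eqref{U} and \eqref{trace} give
\begin{equation}\label{sup}
\|\omega\na v\|_{L^\infty H^\sigma}\le C\|\omega U\|_{L^\infty H^\sigma}\le CX_{\sigma+\mez}.
\end{equation}
The commutator bound \eqref{comm}, together with \eqref{boundA} and \eqref{sup}, yields
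\begin{align*}
\|\omega[\Lambda^{m+\mez},A]\na v\|_{L^2}
&\le C\|A-I\|_{L^\infty H^m}X_{m+\mez-\delta}+C\|A-I\|_{L^2H^{m+\mez}}\|\omega\na v\|_{L^\infty H^{m-\delta}}\\
&\le CX_{m+\mez-\delta}.
\end{align*}
Lemma \ref{lemm:cacc} with $F=0$ and \eqref{energy} now give $X_{m+\mez}\le C\|\eta\|_{H^s}+CX_{m+\mez-\delta}$. Hence $X_{m+\mez}\le C\|\eta\|_{H^s}$ by \eqref{interp}. Since $\omega\ge2^{-s}$ on $S_{h/4}$, \eqref{reg} follows from \eqref{sup} and $\cN(\eta)=J_z|_{z=0}$.

By \eqref{ext}, \eqref{reg} and \eqref{U}, the pair $(\na E\eta,U)$ is bounded in $L^\infty H^m$ and its $z$-derivative is bounded in $L^\infty H^{m-1}$. By interpolation it is bounded in $C^\delta_zH^{m-\delta}$, and therefore in $C^\delta_{x,z}$. The second formula in \eqref{U} gives the same for $\p_zv$.
\end{proof}

\subsection{Linearization and G{\aa}rding inequality}
Let $\eta\in\cO\cap H^\infty$. We denote by $(\zeta,r,w,W,j)$ the derivative of $(\eta,\varrho,v,J,\cN(\eta))$ in either of two senses.
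\begin{itemize}
\item[(a)] The derivative in a direction $\zeta\in H^\infty$, in the coordinates \eqref{chart}. Then $r=\chi E\zeta$ and $j=\cN'(\eta)\zeta$.
\item[(b)] The derivative $\p_{x_k}$, inside $S_{h/2}$. Then $\zeta=\p_{x_k}\eta$, $r=E\zeta$ and $j=\p_{x_k}\cN(\eta)$.
\end{itemize}
Introduce the vertical and horizontal components of $\na q$,
\[
B=\frac{\p_zv}{\p_z\varrho},\qquad V=\na_xv-B\na_x\varrho.
\]
Then \eqref{darcy} reads $\mu J=(V\p_z\varrho,\,B-V\cdot\na_x\varrho)$. The derivatives of $B$ and $V$ are
\[
\dot B=\frac{\p_zw-B\p_zr}{\p_z\varrho},\qquad\dot V=\na_xw-B\na_xr-\dot B\na_x\varrho.
\]
These are the formulas for $B$ and $V$ with $\na v$ replaced by $\na w-B\na r$. In both cases we therefore obtain
\begin{equation}\label{lin}
\begin{gathered}
\mu W=M(\na r,\na w):=A(\na w-B\na r)+(V\p_zr,\,-V\cdot\na_xr),\\
\cnx W=0,\qquad\jump w=\gamma\zeta,\qquad r|_{z=0}=\zeta,\qquad W_z|_{z=0}=j.
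\end{gathered}
\end{equation}
By Proposition \ref{prop:reg}, on $S_{h/4}$ the matrix $M$ is a constant plus a matrix bounded in $L^\infty H^m$, and it is bounded in $C^\delta_{x,z}$ in each phase. At $z=0$ we have $\mu\cN(\eta)=(1+|\na\eta|^2)B-\na\eta\cdot\na_xv$. Taking the jump and using \eqref{RT}, we find
\begin{equation}\label{taylor}
\gamma-\jump B=\frac{\RT(\eta)}{\sqrt{1+|\na\eta|^2}}.
\end{equation}

The lower order and top order quantities are
\[
L=\|\zeta\|_{H^m}+\|\na w\|_{L^2(S_{h/4})},\qquad N=\|\zeta\|_{H^{m+\mez}}+L.
\]
We claim that
\begin{equation}\label{low}
L\le C\|\zeta\|_{H^m}\ \text{ in case (a)},\qquad L\le C\|\eta\|_{H^s}\ \text{ in case (b)}.
\end{equation}
In case (a), $\int_{\wt\Omega}W\cdot\na\varphi=0$ for all $\varphi\in\cH$, and $B,V$ are bounded on the support of $r$. The choice $\varphi=w-\gamma E^-\zeta$ gives $\|\na w\|_{L^2}\le C\|\zeta\|_{H^\mez}$. In case (b) we use \eqref{reg}. Since $m>\mez$, both bounds follow.

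The following estimate is the heart of the proof.

\begin{prop}\label{prop:garding}
In both cases $\|j\|_{H^{m-\mez}}\le CN$. If $\RT(\eta)\ge\ma>0$, then
\begin{equation}\label{garding}
(j,\zeta)_{H^m}\ge cN^2-CL^2.
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1: reduction to $L^2$.}
Apply Lemma \ref{lemm:cacc} with $\ell=\frac h4$, $\sigma=m$ and $F=M(\na r,0)$. The algebra property and \eqref{ext} give $|F|_m\le C|\na r|_m\le CN$. By \eqref{comm} the commutator term is at most $C|\na w|_{m-\delta}$, and it is absorbed by \eqref{interp}. Thus
\[
|(\na r,\na w,W)|_m\le CN.
\]
Since $\p_zW_z=-\cnx_xW_x$, the bound on $j$ follows from \eqref{trace}. Moreover, by \eqref{interp},
\begin{equation}\label{Lprime}
L':=|(\na r,\na w)|_{m-\delta}+L\le\alpha N+C_\alpha L\qquad\forall\alpha>0.
\end{equation}
Write $\wt f=(\Lambda^m-1)f$. The functions $(\wt\zeta,\wt r,\wt w,\wt W,\wt j)$ satisfy the second line of \eqref{lin}, and
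\[
\mu\wt W=M(\na\wt r,\na\wt w)+R,\qquad R=[\Lambda^m,M](\na r,\na w).
\]
On $S_{h/8}$ we have $\omega\ge2^{-s}$, so \eqref{comm} and \eqref{lowfreq} give
\begin{equation}\label{sizes}
\|(\na\wt r,\na\wt w,\wt W)\|_{L^2(S_{h/8})}\le CN,\qquad\|(R,\wt r,\wt w)\|_{L^2(S_{h/8})}+\|\wt\zeta\|_{L^2}\le CL'.
\end{equation}

{\bf Step 2: constant coefficients.}
Fix $x_0\in\R^d$ and let $\beta=\na\eta(x_0)$. Denote by $A_0$, $B_0^\pm$, $V_0^\pm$, $M_0^\pm$ the values of the coefficients at $(x_0,0^\pm)$. The matrix $A_0=A(\beta,1)$ is the same on both sides. For a real function $g\in C_c^\infty(\R^d)$, define $\varphi$ by
\[
\widehat\varphi(\xi,z)=\exp\Big(\frac{iz\,\beta\cdot\xi-|z|\lambda(\xi)}{1+|\beta|^2}\Big)\widehat g(\xi),\qquad
\lambda(\xi)=\sqrt{(1+|\beta|^2)|\xi|^2-(\beta\cdot\xi)^2}\ge|\xi|.
\]
Then $\varphi|_{z=0}=g$ and $\cnx(A_0\na\varphi)=0$ for $z\ne0$. The vertical component of $A_0\na\varphi$ at $z=0^\pm$ is $\mp\lambda(D)g$. Also
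\begin{equation}\label{phi}
\|\na\varphi\|_{L^2}\le C\||D|^\mez g\|_{L^2},\qquad\|\varphi\|_{L^2(S_{h/8})}\le C\|g\|_{L^2}.
\end{equation}
Let $f$ and $u$ be $H^1$ functions with bounded support in the half-space $\{\pm z>0\}$, with $f|_{z=0}=g$. Then
\begin{equation}\label{frozen}
\int_{\pm z>0}M_0^\pm(\na f,\na u)\cdot\na\varphi=\big(u|_{z=0}-B_0^\pm g,\ \lambda(D)g\big)_{L^2}.
\end{equation}
Indeed, by Green's formula the term $A_0\na(u-B_0^\pm f)$ gives the right-hand side. The remaining field $(V_0^\pm\p_zf,-V_0^\pm\cdot\na_xf)$ is divergence free, so it contributes $\pm\int(V_0^\pm\cdot\na g)\,g\,dx=0$.

{\bf Step 3: localization.}
Fix a real $\Theta\in C_c^\infty(\R^{d+1})$, supported in the unit ball, with $\int\Theta(x,0)^2dx=1$. For $0<\eps<\min(1,\frac h8)$ let
\[
\theta(x,z)=\eps^{-\frac d2}\,\Theta\Big(\frac{x-x_0}\eps,\frac z\eps\Big),\qquad g=\theta(\cdot,0)\,\wt\zeta,
\]
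and let $\varphi$ be as in Step 2. For every $(x,z)$,
\begin{equation}\label{partition}
\int\theta(x,0)^2dx_0=1,\qquad\int\big(\theta^2+\eps^2|\na\theta|^2\big)(x,z)\,dx_0\le C.
\end{equation}
In each phase, test $\cnx\wt W=0$ against $\theta\varphi$ and apply \eqref{frozen} with $(f,u)=(\theta\wt r,\theta\wt w)$. This gives
\begin{equation}\label{phase}
\mp\mu^\pm\int\theta(x,0)^2\,\wt j\,\wt\zeta\,dx=\int_{\pm z>0}\mu\wt W\cdot\na(\theta\varphi)=\big((\theta\wt w^\pm)|_{z=0}-B_0^\pm g,\ \lambda(D)g\big)_{L^2}+e^\pm,
\end{equation}
where
\[
e^\pm=\int_{\pm z>0}\Big[\theta(M-M_0^\pm)(\na\wt r,\na\wt w)+\theta R-M_0^\pm(\wt r\,\na\theta,\wt w\,\na\theta)\Big]\cdot\na\varphi+\int_{\pm z>0}\mu\varphi\,\wt W\cdot\na\theta.
\]
Subtract the identity for the upper phase from that for the lower phase; for one fluid, every term of the former is zero. The unknown traces of $\wt w$ then appear only through $\jump{\wt w}=\gamma\wt\zeta$, and we get
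\begin{equation}\label{key}
(\mu^-+\mu^+)\int\theta(x,0)^2\,\wt j\,\wt\zeta\,dx=\big(\gamma-\jump B(x_0)\big)\,(g,\lambda(D)g)_{L^2}+e^--e^+.
\end{equation}
By \eqref{taylor}, the first term on the right is at least $c\||D|^\mez g\|^2_{L^2}$.

{\bf Step 4: integration in $x_0$.}
Here $c$ and $C$ do not depend on $\eps$. Let $\cG^2=\int\||D|^\mez g\|_{L^2}^2dx_0$. We use the unitary Fourier transform in $x$. Plancherel's theorem in $x_0$ gives
\[
\cG^2=\iint\Big|\xi+\frac{\xi'}\eps\Big|\,\big|\widehat{\wt\zeta}(\xi)\big|^2\,|\widehat\Theta(\xi',0)|^2d\xi\,d\xi'
\ge\||D|^\mez\wt\zeta\|_{L^2}^2-\frac C\eps\|\wt\zeta\|_{L^2}^2\ge cN^2-\frac C\eps L^2.
\]
On the support of $\theta$ we have $|M-M_0^\pm|\le C\eps^\delta$. The Cauchy--Schwarz inequality in $(x,z,x_0)$, with \eqref{sizes}, \eqref{phi} and \eqref{partition}, yields
\[
\int|e^\pm|\,dx_0\le C\big(\eps^\delta N+\eps^{-1}L'\big)\cG+C\eps^{-1}NL'.
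\]
Integrating \eqref{key} in $x_0$ and using Young's inequality, we obtain
\[
(\wt j,\wt\zeta)_{L^2}\ge c\,\cG^2-C\eps^{2\delta}N^2-C_\eps L'^2\ge(c-C\eps^{2\delta})N^2-C_\eps L'^2.
\]
Choose first $\eps$ small, and then $\alpha$ small in \eqref{Lprime}. This gives $(\wt j,\wt\zeta)_{L^2}\ge cN^2-CL^2$. Finally, since $m>\mez$,
\[
\big|(j,\zeta)_{H^m}-(\wt j,\wt\zeta)_{L^2}\big|=\big|(j,(2\Lambda^m-1)\zeta)_{L^2}\big|\le CNL,
\]
and \eqref{garding} follows from Young's inequality.
\end{proof}

\subsection{A priori and contraction estimates}

\begin{theo}\label{theo:N}
$(i)$ If $\eta\in\cO\cap H^\infty$ and $\RT(\eta)\ge\ma>0$, then
\begin{equation}\label{apriori}
(\cN(\eta),\eta)_{H^s}\ge c\|\eta\|_{H^{s+\mez}}^2-C,\qquad\|\cN(\eta)\|_{H^{s-\mez}}\le C\|\eta\|_{H^{s+\mez}}.
\end{equation}
$(ii)$ Let $\eta_1,\eta_2\in\cO$ and $\zeta=\eta_1-\eta_2$. Then
\begin{gather}
\|\cN(\eta_1)\|_{H^m}\le C,\qquad\|\cN(\eta_1)-\cN(\eta_2)\|_{H^{m-\mez}}\le C\|\zeta\|_{H^{m+\mez}},\label{lip}\\
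\|\RT(\eta_1)-\RT(\eta_2)\|_{L^\infty}\le C\|\zeta\|_{H^m}^\delta.\label{holder}
\end{gather}
If moreover $\RT(\eta_1)\ge\ma>0$, then
\begin{equation}\label{mono}
\big(\cN(\eta_1)-\cN(\eta_2),\zeta\big)_{H^m}\ge c\|\zeta\|^2_{H^{m+\mez}}-C\|\zeta\|^2_{H^m}.
\end{equation}
\end{theo}

\begin{proof}
$(i)$ We have $(f,g)_{H^s}=(f,g)_{H^m}+\sum_k(\p_{x_k}f,\p_{x_k}g)_{H^m}$. For both inequalities, apply \eqref{reg} to the first term, and case (b) of Proposition \ref{prop:garding} and \eqref{low} to the others.

$(ii)$ By Lemma \ref{lemm:var} and the convexity of $\cO$,
\begin{equation}\label{segment}
\cN(\eta_1)-\cN(\eta_2)=\int_0^1\cN'(\eta_2+t\zeta)\zeta\,dt.
\end{equation}
For $\eta_1,\eta_2\in H^\infty$, \eqref{lip} follows from \eqref{reg} and from case (a) of Proposition \ref{prop:garding} and \eqref{low}. It extends to $\cO$ by density, because $\cN$ is continuous with values in $H^{-\mez}$.

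Since $\|\zeta\|_{H^{m+1}}\le2K$, interpolation between the two bounds in \eqref{lip} gives
\[
\|\cN(\eta_1)-\cN(\eta_2)\|_{H^{m-\delta}}\le C\|\zeta\|_{H^{m+\mez}}^{2\delta}\le C\|\zeta\|_{H^m}^\delta.
\]
Likewise $\|\na\zeta\|_{H^{m-\delta}}\le C\|\zeta\|_{H^m}^\delta$. In view of \eqref{RT}, this proves \eqref{holder}.

By \eqref{holder} there is $c_0>0$ such that, if $\|\zeta\|_{H^m}\le c_0$, then $\RT\ge\ma/2$ in an $H^s$ neighborhood of the segment $[\eta_1,\eta_2]$. In that case \eqref{segment} and \eqref{garding} give \eqref{mono} for smooth approximations of $\eta_1$ and $\eta_2$, and \eqref{lip} lets us pass to the limit. If $\|\zeta\|_{H^m}>c_0$, then \eqref{mono} holds for $C$ large, because its left-hand side and $\|\zeta\|_{H^{m+\mez}}$ are bounded.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Parabolicity of the one-phase problem}
The time in Theorem \ref{theo:1} depends on $\eta_0$ only through $h$ and its norm. We therefore need a lower bound for $\RT$ that is uniform on $\cO$.

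\begin{prop}\label{prop:sign}
For one fluid, there is $\ma_0=\ma_0(d,s,\mu^-,\gamma,K,h)>0$ such that $\RT(\eta)\ge\ma_0$ for all $\eta\in\cO$.
\end{prop}

\begin{proof}
By \eqref{holder} it suffices to consider $\eta\in\cO\cap H^\infty$.

{\bf Step 1: the pressure $p=q-\gamma y$ is nonnegative.}
Let $Q(x)=\int_{\underline b^-(x)}^{\eta(x)}|\p_yq|^2dy$, so that $Q\in L^1(\R^d)$. Since $p=0$ on $\Sigma$, for almost every $x$ the pressure at depth $t>0$ satisfies
\[
p(x,\eta(x)-t)\ge\gamma t-\sqrt{tQ(x)}.
\]
It can be negative only if $t<Q(x)/\gamma^2$. Hence $\{p<0\}$ has finite measure. It follows that $\psi=\max(-p,0)$ belongs to $\cH$ and that $\na\psi\in L^1$. By \eqref{var},
\[
0=\int_{\Omega^-}\na q\cdot\na\psi=-\int_{\Omega^-}|\na\psi|^2+\gamma\int_{\Omega^-}\p_y\psi.
\]
The last integral is nonpositive, because on each vertical line $\psi$ is nonnegative and vanishes at the top. Thus $\psi=0$.

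{\bf Step 2: compactness.}
Let $\pi=v-\gamma\varrho\ge0$ be the pressure in the flat variables. At $z=0$ we have $\pi=0$ and, by \eqref{taylor},
\[
\RT(\eta)=-\sqrt{1+|\na\eta|^2}\,\p_z\pi\ge0.
\]
If the proposition fails, there are bottoms, corresponding smooth interfaces $\eta_n\in\cO$, and points $x_n$ with $\p_z\pi_n(x_n,0)\to0$. After a translation, $x_n=0$.

By Proposition \ref{prop:reg}, $(\varrho_n,\pi_n)$ is bounded in $C^{1,\delta}(\overline{S_{h/4}})$. A subsequence converges in $C^1$ on compact sets to some $(\varrho,\pi)\in C^{1,\delta}(\overline{S_{h/4}})$ with $\p_z\varrho\ge\mez$. The function $v=\pi+\gamma\varrho$ solves $\cnx(A(\na\varrho)\na v)=0$, and $\na v\in L^2(S_{h/4})$ by \eqref{energy} and Fatou's lemma.

In the variables $(x,y)=(x,\varrho(x,z))$, the limit $\pi$ is thus a nonnegative harmonic function in a layer below a $C^{1,\delta}$ graph. It vanishes on the graph, and its gradient vanishes at one point of the graph. By Hopf's lemma (Lemma \ref{lemm:hopf}), $\pi\equiv0$. Then $\p_zv=\gamma\p_z\varrho\ge\gamma/2$ on $S_{h/4}$, which contradicts $\na v\in L^2$.
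\end{proof}

\subsection{Proof of Theorems \ref{theo:1} and \ref{theo:2}}
Take $K=\|\eta_0\|_{H^s}+2$. For one fluid $\cN$ depends on $\rho^-$ and $\mu^-$ only through $\kappa$, so we may assume $\mu^-=1$ and $\gamma=\kappa$, and we set $\ma=\ma_0/2$. In both problems $\RT(\eta_0)\ge2\ma$. By $H^m\subset L^\infty$ and \eqref{holder}, there is a constant $c_1>0$ such that every element of
\[
\cU=\big\{\eta:\ \|\eta\|_{H^s}\le K-1,\ \ \|\eta-\eta_0\|_{H^m}\le c_1\big\}
\]
satisfies
\begin{equation}\label{inU}
\dist(\eta,\Gamma^\pm)\ge\tfrac32h,\qquad\eta\in\cO,\qquad\RT(\eta)\ge\tfrac32\ma.
\end{equation}

\subsubsection{Approximate solutions}
Let $\Pi_n$ be the Fourier projection onto $\{|\xi|\le n\}$. By \eqref{lip},
\[
\p_t\eta_n+\Pi_n\cN(\eta_n)=0,\qquad\eta_n(0)=\Pi_n\eta_0
\]
is an ordinary differential equation with a Lipschitz vector field on the open subset $\cO\cap\Pi_nL^2$ of $\Pi_nL^2\subset H^\infty$. As long as $\eta_n$ stays in $\cU$, \eqref{apriori} and \eqref{lip} give
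\[
\frac d{dt}\|\eta_n\|_{H^s}^2+c\|\eta_n\|^2_{H^{s+\mez}}\le C,\qquad\|\eta_n(t)-\eta_0\|_{H^m}\le\frac Kn+Ct.
\]
Recall that $\|\eta_n(0)\|_{H^s}\le K-2$. Hence there is $T>0$, depending only on the quantities listed in the theorems, such that for all large $n$ the solution exists and stays in $\cU$ on $[0,T]$. Moreover $\eta_n$ is bounded in $Z^s(T)$. By \eqref{apriori}, $\p_t\eta_n$ is bounded in $L^2([0,T];H^{s-\mez})$.

\subsubsection{Convergence}
Let $n'\ge n$ and $\zeta=\eta_n-\eta_{n'}$. Since $\Pi_{n'}\zeta=\zeta$,
\[
\mez\frac d{dt}\|\zeta\|^2_{H^m}=-\big(\cN(\eta_n)-\cN(\eta_{n'}),\zeta\big)_{H^m}+\big(\cN(\eta_n),(1-\Pi_n)\zeta\big)_{H^m}\le C\|\zeta\|_{H^m}^2+\frac Cn.
\]
Here we used \eqref{mono}, \eqref{lip} and $\|(1-\Pi_n)\zeta\|_{H^m}\le2K/n$. By Gr\"onwall's lemma $\eta_n$ converges in $C([0,T];H^m)$, and by interpolation in $C([0,T];H^{m+\mez})$. In view of \eqref{lip}, the limit $\eta$ solves \eqref{eq} with $\eta(0)=\eta_0$.

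The uniform bounds pass to the limit. Thus $\eta\in Z^s(T)$ and $\p_t\eta\in L^2([0,T];H^{s-\mez})$, whence $\eta\in C([0,T];H^s)$. Also $\eta(t)\in\cU$ for all $t$, so \eqref{inU} gives the asserted bounds on the distance and on $\RT$. Finally, $\frac d{dt}\|\eta\|_{L^2}^2=-2\langle\cN(\eta),\eta\rangle\le0$ by \eqref{energy}.

\subsubsection{Uniqueness and stability}
Let $\eta_1,\eta_2\in L^\infty([0,T];H^s)$ be two solutions, with $\RT(\eta_1)\ge\ma$. After increasing $K$ and decreasing $h$, both take values in $\cO$. By \eqref{lip}, $\zeta=\eta_1-\eta_2$ is Lipschitz in time with values in $H^m$. By \eqref{mono},
\[
\frac d{dt}\|\zeta\|_{H^m}^2+c\|\zeta\|_{H^{m+\mez}}^2\le C\|\zeta\|_{H^m}^2.
\]
Therefore
\begin{equation}\label{stab}
\|\eta_1-\eta_2\|_{Z^{s-1}(T)}\le Ce^{CT}\|\eta_1(0)-\eta_2(0)\|_{H^{s-1}}.
\end{equation}
Taking for $\eta_1$ the solution constructed above proves uniqueness. This completes the proof of both theorems.\qed

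\appendix

\section{Inequalities in Sobolev spaces}\label{app:sobolev}
Besides Sobolev embedding and interpolation, we use the following standard facts. For $\sigma>0$ and $F\in C^\infty(\R)$ with $F(0)=0$,
\begin{equation}\label{moser}
\begin{gathered}
\|fg\|_{H^\sigma}\le C\big(\|f\|_{L^\infty}\|g\|_{H^\sigma}+\|g\|_{L^\infty}\|f\|_{H^\sigma}\big),\\
\|F(f)\|_{H^\sigma}\le C(F,\|f\|_{L^\infty})\|f\|_{H^\sigma};
\end{gathered}
\end{equation}
see \cite[Section 2.8]{BCD}. If $I$ is a compact interval, $f\in L^2(I;H^{\sigma+\mez})$ and $f'\in L^2(I;H^{\sigma-\mez})$, then $f\in C(I;H^\sigma)$; see \cite[Chapter 1, Theorem 3.1]{LM}.

We also use an elementary commutator bound of Kato--Ponce type.

\begin{lemm}
Let $0<\delta\le1$, $m-\delta>\frac d2$ and $\sigma\ge\delta$. Then
\begin{equation}\label{comm}
\|[\Lambda^\sigma,g]f\|_{L^2}\le C\big(\|g\|_{H^m}\|f\|_{H^{\sigma-\delta}}+\|g\|_{H^\sigma}\|f\|_{H^{m-\delta}}\big).
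\end{equation}
\end{lemm}

\begin{proof}
We have
\[
|\jb\xi^\sigma-\jb{\xi'}^\sigma|\le C\jb{\xi-\xi'}^\delta\jb{\xi'}^{\sigma-\delta}+C\jb{\xi-\xi'}^\sigma.
\]
If $|\xi-\xi'|\le\mez\jb{\xi'}$, this follows from the mean value theorem. Otherwise $\jb\xi$ and $\jb{\xi'}$ are both at most $3|\xi-\xi'|$. By Young's convolution inequality, the left-hand side of \eqref{comm} is at most
\[
C\|\jb\xi^\delta\widehat g\|_{L^1}\|f\|_{H^{\sigma-\delta}}+C\|g\|_{H^\sigma}\|\widehat f\|_{L^1}.
\]
We conclude with $\|\widehat u\|_{L^1}\le C\|u\|_{H^{m-\delta}}$.
\end{proof}

\section{Hopf's lemma in $C^{1,\delta}$ domains}
The following lemma and its proof by a barrier are classical; see \cite{Saf} for more general results.

\begin{lemm}\label{lemm:hopf}
Let $D\subset\R^{d+1}$ be a connected open set which, near $0\in\p D$, is the region on one side of a $C^{1,\delta}$ graph, $0<\delta<1$. Let $p\ge0$ be harmonic in $D$ and $C^1$ up to the boundary near $0$. If $p(0)=0$ and $\na p(0)=0$, then $p\equiv0$.
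\end{lemm}

\begin{proof}
Otherwise $p>0$ in $D$. Let $t$ be the component of $X\in\R^{d+1}$ along the inner normal at $0$. For $C_0$ large and $r_0$ small, the closure of $D_0=\{t>C_0|X|^{1+\delta},\ |X|<r_0\}$ lies in $D\cup\{0\}$. Put $a=1+\frac\delta2$ and $b=t+kt^a-|X|^a$. Since $t\le|X|$ and $a<2$, for $k\ge1$ large we have
\[
\Delta b=ka(a-1)t^{a-2}-a(a+d-1)|X|^{a-2}\ge0\quad\text{in }D_0.
\]
After decreasing $r_0$, we have $b\le0$ on the part of $\p D_0$ where $t=C_0|X|^{1+\delta}$. On the part where $|X|=r_0$, $p$ has a positive minimum. By the maximum principle, $p\ge cb$ in $D_0$ for some $c>0$. On the inner normal this gives $p\ge ct$, which contradicts $\na p(0)=0$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AM} H. Abels and B.-V. Matioc. Well-posedness of the Muskat problem in subcritical $L_p$-Sobolev spaces. {\it European J. Appl. Math.} 33 (2022), 224--266.

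\bibitem{AMW} H. Abels, B.-V. Matioc and C. Walker. Well-posedness of the gravity-driven Muskat problem in the critical Besov space $B^{1+1/p}_{p,1}(\R)$. arXiv:2612.15014, 2026.

\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily. On the Cauchy problem for gravity water waves. {\it Invent. Math.} 198 (2014), 71--163.

\bibitem{AL} T. Alazard and O. Lazar. Paralinearization of the Muskat equation and application to the Cauchy problem. {\it Arch. Ration. Mech. Anal.} 237 (2020), 545--583.

\bibitem{AMS} T. Alazard, N. Meunier and D. Smets. Lyapunov functions, identities and the Cauchy problem for the Hele-Shaw equation. {\it Comm. Math. Phys.} 377 (2020), 1421--1459.

\bibitem{Ali} S. Alinhac. Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels. {\it Comm. Partial Differential Equations} 14 (1989), 173--230.

\bibitem{Amb} D. M. Ambrose. Well-posedness of two-phase Hele-Shaw flow without surface tension. {\it European J. Appl. Math.} 15 (2004), 597--607.

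\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin. {\it Fourier analysis and nonlinear partial differential equations}. Springer, 2011.

\bibitem{CGS} C. H. A. Cheng, R. Granero-Belinch\'on and S. Shkoller. Well-posedness of the Muskat problem with $H^2$ initial data. {\it Adv. Math.} 286 (2016), 32--104.

\bibitem{CCG} A. C\'ordoba, D. C\'ordoba and F. Gancedo. Interface evolution: the Hele-Shaw and Muskat problems. {\it Ann. of Math.} 173 (2011), 477--542.

\bibitem{CG} D. C\'ordoba and F. Gancedo. Contour dynamics of incompressible 3-D fluids in a porous medium with different densities. {\it Comm. Math. Phys.} 273 (2007), 445--471.

\bibitem{EMW} J. Escher, B.-V. Matioc and C. Walker. The domain of parabolicity for the Muskat problem. {\it Indiana Univ. Math. J.} 67 (2018), 679--737.

\bibitem{Gar} L. G{\aa}rding. Dirichlet's problem for linear elliptic partial differential equations. {\it Math. Scand.} 1 (1953), 55--72.

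\bibitem{Lan} D. Lannes. Well-posedness of the water-waves equations. {\it J. Amer. Math. Soc.} 18 (2005), 605--654.

\bibitem{LT} G. Leoni and I. Tice. Traces for homogeneous Sobolev spaces in infinite strip-like domains. {\it J. Funct. Anal.} 277 (2019), 2288--2380.

\bibitem{LM} J.-L. Lions and E. Magenes. {\it Probl\`emes aux limites non homog\`enes et applications}, Vol. 1. Dunod, 1968.

\bibitem{Mat} B.-V. Matioc. The Muskat problem in two dimensions: equivalence of formulations, well-posedness, and regularity results. {\it Anal. PDE} 12 (2019), 281--332.

\bibitem{MP} B.-V. Matioc and G. Prokert. The $N$-dimensional gravity driven Muskat problem. arXiv:2602.09786, 2026.

\bibitem{NP} H. Q. Nguyen and B. Pausader. A paradifferential approach for well-posedness of the Muskat problem. {\it Arch. Ration. Mech. Anal.} 237 (2020), 35--100; arXiv:1907.03304.

\bibitem{Pro} G. Prokert. On evolution equations for moving domains. {\it Z. Anal. Anwendungen} 18 (1999), 67--95.

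\bibitem{ST} P. G. Saffman and G. Taylor. The penetration of a fluid into a porous medium or Hele-Shaw cell containing a more viscous liquid. {\it Proc. Roy. Soc. London Ser. A} 245 (1958), 312--329.

\bibitem{Saf} M. V. Safonov. Boundary estimates for positive solutions to second order elliptic equations. arXiv:0810.0522, 2008.

\bibitem{Wu} S. Wu. Well-posedness in Sobolev spaces of the full water wave problem in 3-D. {\it J. Amer. Math. Soc.} 12 (1999), 445--495.

\end{thebibliography}
\end{document}
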